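\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hypertexnames=false]{hyperref}

\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Conformal weighted Einstein structures]{Conformal weighted Einstein structures: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brozos-V\'azquez, Garc\'ia-R\'io and Moj\'on-\'Alvarez classified the weighted Einstein manifolds that remain weighted Einstein after a non-homothetic conformal change. We give a short proof of their local and global theorems. It rests on the pointwise identity $(\kappa u-\widehat\kappa)(\rho-2(n-1)\lambda g)=0$, where $u$ is the conformal factor and $\kappa,\widehat\kappa$ are the scales of the two structures. The identity shows at once that the two metrics are Einstein or the two structures are quasi-Einstein. No analyticity is needed, and the required Obata-type rigidity follows from the same computation.
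\end{abstract}

\maketitle

\section{Introduction}

A \emph{smooth metric measure space} (\emph{SMMS}) $(M^n,g,f,m,\mu)$ consists of a Riemannian manifold, a density $f\in C^\infty(M)$ and parameters $m>0$ and $\mu\in\mathbb R$. We take $M$ connected and $n\geq3$. Write $\rho$ and $\tau$ for the Ricci tensor and the scalar curvature of $g$, and put $v=e^{-f/m}$. The \emph{Bakry-\'Emery Ricci tensor} and the \emph{weighted scalar curvature} are
\[
\rho_f^m=\rho-\frac mv\Hes_v,\qquad
\tau_f^m=\tau-2m\frac{\Delta v}{v}+m(m-1)\frac{\mu-\|\nabla v\|^2}{v^2},
\]
so $\mu$ plays no role when $m=1$. They determine the \emph{weighted Schouten scalar} and \emph{tensor}
\[
J_f^m=\frac{\tau_f^m}{2(m+n-1)},\qquad P_f^m=\frac{\rho_f^m-J_f^m\,g}{m+n-2}.
\]
Following Case \cite{Case-JDG,Case-Sigmak}, the SMMS is \emph{weighted Einstein} if $P_f^m=\lambda g$ with $\lambda\in\mathbb R$. Its \emph{scale} $\kappa$, which is a constant (see Lemma~\ref{le:scale}), is then defined by
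\begin{equation}\label{eq:scale}
J_f^m=(m+n)\lambda-m\kappa v^{-1}.
\end{equation}
The SMMS is \emph{quasi-Einstein} if $\rho_f^m$ is a constant multiple of $g$.

A positive function $u$ defines the \emph{conformal change} $\widehat g=u^{-2}g$, $\widehat v=u^{-1}v$, with $m$ and $\mu$ unchanged. Hats mark the objects of the new SMMS. The uniqueness problem asks when both structures can be weighted Einstein with $u$ non-constant.

For Einstein metrics this question goes back to Brinkmann \cite{Brinkmann}; see the survey \cite{Kuhnel}. Jauregui and Wylie \cite{JW} studied it for generalized quasi-Einstein metrics, under conformal maps that preserve $df$. For weighted Einstein manifolds, Case obtained partial answers in \cite{Case-JDG,Case-Sigmak}. The problem was solved by Brozos-V\'azquez, Garc\'ia-R\'io and Moj\'on-\'Alvarez \cite{BGM}. The three statements below are theirs, and the purpose of this note is to prove them more simply. The first one is local.

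\begin{theorem}[{\cite[Theorem 1.1]{BGM}}]\label{th:local}
Suppose that $P_f^m=\lambda g$ and $\widehat P_f^m=\widehat\lambda\widehat g$ for two SMMSs related by a non-constant conformal factor $u$. Every regular point of $u$ has a neighborhood isometric to a warped product $I\times_\varphi N$ over an open interval, with $\nabla u$ tangent to $I$. At least one of the following holds.
\begin{enumerate}
\item Both metrics are Einstein, with $\rho=2(n-1)\lambda g$ and $\widehat\rho=2(n-1)\widehat\lambda\widehat g$. The fiber $(N,g^N)$ is Einstein, and $v=\varphi v_N+\alpha$ for functions $v_N$ on $N$ and $\alpha$ on $I$. For constants $\xi,\nu$ determined by $v$ and $u$,
\[
\Hes^N_{v_N}=\bigl(\xi-(\nu^2-4\lambda\widehat\lambda)v_N\bigr)g^N.
\]
\item Both SMMSs are quasi-Einstein, with $\rho_f^m=2(m+n-1)\lambda g$ and $\widehat\rho_f^m=2(m+n-1)\widehat\lambda\widehat g$. One has $f=-m\log\varphi+f_N$ for a function $f_N$ on $N$, and $(N,g^N,f_N,m)$ is quasi-Einstein.
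\end{enumerate}
\end{theorem}

The second is the global classification. Only $g$ is required to be complete.

\begin{theorem}[{\cite[Theorem 1.2]{BGM}}]\label{th:complete}
Let $(M^n,g,f,m,\mu)$ be complete, with $P_f^m=\lambda g$ and scale $\kappa$. If a non-constant conformal factor transforms it into a weighted Einstein SMMS, then up to isometry it is one of the following.
\begin{enumerate}
\item A weighted space form (Example~\ref{ex:space-forms}).
\item A warped product $\mathbb R\times_\varphi N$, where $\lambda<0$, $N$ is complete and $\varphi(t)=Ae^{t\sqrt{-2\lambda}}$ in an arc length parameter $t$, of one of two types:
\begin{enumerate}
\item $g$ is Einstein, $g^N$ is Ricci-flat, $v=\frac{\kappa}{2\lambda}+Be^{t\sqrt{-2\lambda}}$ with $B\geq0$ and $\kappa\leq0$, and either $m=1$ or $\mu=-\frac{\kappa^2}{2\lambda}\geq0$.
\item $(M,g,f,m)$ is quasi-Einstein and $f=-m\log\varphi+f_N$, where $(N,g^N,f_N,m)$ is quasi-Einstein with $(\rho^m_{f_N})^N=0$.
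\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{BGM}}]\label{cor:compact}
A compact SMMS as in Theorem~\ref{th:complete} is a weighted sphere, and it is conformally equivalent to a round sphere with vanishing density.
\end{corollary}

The only earlier proof that we know is that of \cite{BGM}. It splits the metric locally and integrates the equation for $v$ one fiber coordinate at a time. It then separates cases according to the behavior of the Ricci eigenvalues of the fiber. The conclusions are extended from open sets to $M$ by the real analyticity of $g$, $f$ and $u$, which comes from elliptic regularity (see \cite{BM}). The complete case uses the rigidity theorems of \cite{WY}, on $M$ and again on the fiber.

Our argument is tensorial. The weighted Einstein equation says that $vE=mT$, where
\begin{equation}\label{eq:ET}
E=\rho-2(n-1)\lambda g,\qquad T=\Hes_v+(2\lambda v-\kappa)g.
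\end{equation}
The Bianchi and Ricci identities show that $E$ and $T$ scale at different rates along $\nabla u$. A single derivative of $vE=mT$ then gives
\begin{equation}\label{eq:key}
(\kappa u-\widehat\kappa)\,E=0\qquad\text{on all of }M.
\end{equation}
Hence $E=0$ or $\kappa=\widehat\kappa=0$, and these are the two alternatives of Theorem~\ref{th:local}. Identity \eqref{eq:key} is the new ingredient, and it replaces both the eigenvalue analysis and analyticity. Since the alternative is known before any splitting is chosen, in the complete Einstein case we can split along $v$ from the start. No equation on the fiber then has to be solved.

The other ingredients are known. The Obata equations for $u$ and, in the Einstein case, for $v$ appear in \cite[Lemma 3.1 and Remark 3.4]{BGM}; see also \cite[Section 9]{Case-JDG} and \cite{BM}. The geometry of their solutions is due to Brinkmann, Obata and Tashiro \cite{Brinkmann,Obata,Tashiro}. Differentiating a structure equation in the presence of a closed conformal field is a familiar device, used for Ricci solitons in \cite{SFS}. We prove what we need of all this. Beyond basic Riemannian geometry, we quote only the formulas \eqref{eq:laws} for a conformal change and \eqref{eq:warped} for a warped product.

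Section~\ref{sec:prelim} rewrites the hypotheses in terms of $E$ and $T$. Section~\ref{sec:local} contains the proofs of \eqref{eq:key} and Theorem~\ref{th:local}, and Section~\ref{sec:complete} those of Theorem~\ref{th:complete} and Corollary~\ref{cor:compact}.

\section{Preliminaries: the scale and its conformal change}\label{sec:prelim}

\subsection{The weighted Einstein equation}
The constancy of the scale is due to Case \cite{Case-JDG,Case-Sigmak}. In the next lemma, $\kappa$ is at first the function defined by \eqref{eq:scale}.

\begin{lemma}\label{le:scale}
If $P_f^m=\lambda g$, then $\kappa$ is constant and
\begin{align}
vE&=mT,\label{eq:WE}\\
v^2\tr E&=m(m-1)\bigl(\mu-\|\nabla v\|^2-2\lambda v^2+2\kappa v\bigr).\label{eq:mu}
\end{align}
If $\kappa=0$, then $\rho_f^m=2(m+n-1)\lambda g$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, the hypothesis reads $\rho_f^m=(2(m+n-1)\lambda-m\kappa v^{-1})g$. This gives \eqref{eq:WE} and the last assertion. Put $e=\tr E$. Then $\tau=e+2n(n-1)\lambda$ and $m\Delta v=ve-mn(2\lambda v-\kappa)$. Substituting these in $\tau_f^m=2(m+n-1)J_f^m$ gives \eqref{eq:mu}.

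Let $\omega=\frac12v\,de+e\,dv+(m-1)E(\nabla v,\cdot)$. The differential of \eqref{eq:mu}, divided by $2v$, is $\omega=m(m-1)\,d\kappa$. On the other hand, $\dive E=\frac12de$ and $\dive T-d\tr T=E(\nabla v,\cdot)+(n-1)\,d\kappa$. So applying $\dive-d\tr$ to \eqref{eq:WE} gives $\omega=-m(n-1)\,d\kappa$. Hence $d\kappa=0$.
\end{proof}

\subsection{Conformal changes}
For $\widehat g=u^{-2}g$ and $\widehat v=u^{-1}v$, the standard transformation laws are (see \cite{Kuhnel} and, up to normalization, \cite{Case-Sigmak})
\begin{equation}\label{eq:laws}
\begin{aligned}
\widehat\rho&=\rho+(n-2)u^{-1}\Hes_u+u^{-2}\bigl(u\Delta u-(n-1)\|\nabla u\|^2\bigr)g,\\
\widehat P_f^m&=P_f^m+u^{-1}\Hes_u-\tfrac12u^{-2}\|\nabla u\|^2g,\\
\widehat J_f^m&=u^2J_f^m+u\Delta u+muv^{-1}g(\nabla u,\nabla v)-\tfrac{m+n}2\|\nabla u\|^2.
\end{aligned}
\end{equation}

\begin{lemma}\label{le:conformal}
If $P_f^m=\lambda g$ and $\widehat P_f^m=\widehat\lambda\widehat g$, then $\Hes_u=\psi g$, where $\psi=\nu-2\lambda u$ for a constant $\nu$. Moreover, $\psi^2+2\lambda\|\nabla u\|^2=\nu^2-4\lambda\widehat\lambda$, $\widehat E=E$, and
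\begin{equation}\label{eq:scale-change}
g(\nabla u,\nabla v)-\psi v=\kappa u-\widehat\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The law for $P_f^m$ says that $\Hes_u=\psi g$, where
\begin{equation}\label{eq:psi}
u\psi-\tfrac12\|\nabla u\|^2=\widehat\lambda-\lambda u^2.
\end{equation}
The differential of \eqref{eq:psi} is $u\,d\psi=-2\lambda u\,du$, so $\nu=\psi+2\lambda u$ is constant. Squaring and using \eqref{eq:psi} gives $\nu^2=\psi^2+2\lambda\|\nabla u\|^2+4\lambda\widehat\lambda$. By \eqref{eq:psi} and \eqref{eq:scale}, the other two laws become
\begin{align*}
\widehat\rho&=\rho+2(n-1)(\widehat\lambda\widehat g-\lambda g),\\
\widehat J_f^m&=(m+n)\widehat\lambda+m\widehat v^{-1}\bigl(g(\nabla u,\nabla v)-\psi v-\kappa u\bigr).
\end{align*}
The first line is $\widehat E=E$, and the second is \eqref{eq:scale-change}.
\end{proof}

\subsection{Weighted space forms}
We collect the models of \cite[Examples 2.3--2.5]{BGM} in one table.

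\begin{example}\label{ex:space-forms}
Let $t$ be the distance to a point in the complete simply connected space of constant curvature $2\lambda$. The \emph{weighted sphere}, \emph{Euclidean space} and \emph{hyperbolic space} are given by $v=A+B\,C_\lambda(t)$ with the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
&C_\lambda(t)&\text{range of }A,B&\kappa&\mu\ (\text{if }m\neq1)\\ \hline
\lambda>0&\cos(t\sqrt{2\lambda})&A>|B|&2\lambda A&2\lambda(B^2-A^2)\\
\lambda=0&t^2&A>0,\ B\geq0&2B&-4AB\\
\lambda<0&\cosh(t\sqrt{-2\lambda})&A>-B,\ B\geq0&2\lambda A&2\lambda(B^2-A^2)\\ \hline
\end{array}
\]
In each row, the range of $A,B$ is exactly the condition that $v>0$ everywhere.
\end{example}

\section{Two weighted Einstein structures: local study}\label{sec:local}

With the convention $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, set
\[
W(Y,Z)V=R(Y,Z)V-2\lambda\bigl(g(Z,V)Y-g(Y,V)Z\bigr).
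\]
This is the weighted Weyl tensor when $P_f^m=\lambda g$. It has the symmetries of $R$, it satisfies the second Bianchi identity, and its Ricci contraction is $E$.

On a warped product $g=dt^2+\varphi(t)^2g^N$, the following formulas hold on vectors tangent to $N$, for any function $h$ (see \cite[Chapter 7]{ONeill}):
\begin{equation}\label{eq:warped}
\rho=\rho^N-\bigl(\varphi\varphi''+(n-2)(\varphi')^2\bigr)g^N,\qquad
\Hes_h=\Hes^N_{h(t,\cdot)}+\varphi\varphi'(\partial_th)\,g^N.
\end{equation}

We begin with classical properties of the Obata equation. They are stated for a general solution $w$, since they will be applied to both $u$ and $v$.

\begin{lemma}\label{le:obata}
Let $w$ be a non-constant solution of
\begin{equation}\label{eq:obata}
\Hes_w=\psi g,\qquad \psi=a-2\lambda w,\qquad a\in\mathbb R,
\end{equation}
and let $X=\nabla w$.
\begin{enumerate}
\item[(i)] $X$ and $\psi$ have no common zero. In particular, $w$ is not constant on any non-empty open set.
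\item[(ii)] $W$ vanishes when any of its arguments is $X$, and $\nabla_XW=-2\psi W$.
\item[(iii)] Near a regular point of $w$, one has $g=dt^2+\varphi(t)^2g^N$ with $w=w(t)$, $w'=\varphi>0$ and $\varphi'=\psi$. The function $c=(\varphi')^2+2\lambda\varphi^2$ is constant and, on vectors tangent to $N$,
\begin{equation}\label{eq:E-fiber}
E=\rho^N-(n-2)c\,g^N.
\end{equation}
If $g$ is complete and $w$ has no critical points, this splitting is global: $M=\mathbb R\times_\varphi N$, with $N$ complete.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla_YX=\psi Y$ and $Y(\psi)=-2\lambda g(X,Y)$ for all $Y$.

(i) Along any curve, these equations are a homogeneous linear system for $(X,\psi)$. A common zero would force $X\equiv0$.

(ii) The same equations give $R(Y,Z)X=Y(\psi)Z-Z(\psi)Y$, which is $W(Y,Z)X=0$. The first claim follows from the symmetries of $W$. Differentiating $W(X,\cdot)=0$ gives $(\nabla_YW)(X,Z)=-\psi W(Y,Z)$. By the second Bianchi identity,
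\[
(\nabla_XW)(Y,Z)=(\nabla_YW)(X,Z)-(\nabla_ZW)(X,Y)=-2\psi W(Y,Z).
\]

(iii) The function $\|X\|^2+2\lambda w^2-2aw$ has zero differential, so $\varphi=\|X\|$ is a function of $w$. Near a regular point, $dt=dw/\varphi$ therefore defines a function $t$ of $w$ with unit gradient, which we take to vanish at the point. The flow of $\nabla t$ from $N=\{t=0\}$ puts the metric in the form $dt^2+g_t$, with $w'=\varphi$. Then $\Hes_w=\varphi'dt^2+\frac12\varphi\,\partial_tg_t$, so \eqref{eq:obata} gives $\varphi'=\psi$ and $g_t=\varphi^2g^N$. As $\varphi''=-2\lambda\varphi$, the function $c$ is constant and \eqref{eq:warped} gives \eqref{eq:E-fiber}.

If $w$ has no critical points, $t$ is defined on all of $M$. If $g$ is also complete, the unit field $\nabla t$ is complete, and its flow is a diffeomorphism $\mathbb R\times N\to M$. The hypersurface $N$ is a closed subset of $M$, hence complete.
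\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le:key}
Under the hypotheses of Theorem~\ref{th:local}, $(\kappa u-\widehat\kappa)E=0$. Consequently, $E=0$ on all of $M$, or $\kappa=\widehat\kappa=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:conformal}, we may take $w=u$ and $X=\nabla u$ in Lemma~\ref{le:obata}. Contracting (ii) gives
\[
E(X,\cdot)=0,\qquad \nabla_XE=-2\psi E.
\]
By \eqref{eq:WE}, also $T(X,\cdot)=0$, and differentiating this gives $(\nabla_YT)(X,Z)=-\psi T(Y,Z)$. The Ricci identity for $\Hes_v$ reads
\[
(\nabla_XT)(Y,Z)-(\nabla_YT)(X,Z)=g(W(X,Y)\nabla v,Z),
\]
and the right-hand side vanishes by (ii). Therefore
\[
\nabla_XT=-\psi T.
\]
Now differentiate \eqref{eq:WE} along $X$ and use \eqref{eq:scale-change}:
\[
0=\nabla_X(vE-mT)=X(v)E-2\psi vE+\psi vE=(\kappa u-\widehat\kappa)E.
\]
If $E\neq0$ at some point, then $\kappa u=\widehat\kappa$ near that point, and (i) forces $\kappa=\widehat\kappa=0$.
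\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Take the splitting of Lemma~\ref{le:obata}(iii) for $w=u$. By Lemma~\ref{le:conformal}, $c=\nu^2-4\lambda\widehat\lambda$, and \eqref{eq:scale-change} reads
\[
\partial_t(v/\varphi)=(\kappa u-\widehat\kappa)/\varphi^2.
\]
The right-hand side depends only on $t$. Hence $v=\varphi v_N+\alpha(t)$, where we take $\alpha=0$ if $\kappa=\widehat\kappa=0$. By \eqref{eq:warped}, on vectors tangent to $N$,
\begin{equation}\label{eq:T-fiber}
T=\varphi\bigl(\Hes^N_{v_N}+(c\,v_N-\xi)g^N\bigr),\qquad
\xi=(\kappa-2\lambda\alpha)\varphi-\alpha'\varphi'.
\end{equation}
We now apply Lemma~\ref{le:key}.

If $E=0$, then $\widehat E=0$ by Lemma~\ref{le:conformal}, and $N$ is Einstein by \eqref{eq:E-fiber}. Also $T=0$, so $\Hes^N_{v_N}=(\xi-c\,v_N)g^N$. In this equation only $\xi=\xi(t)$ can depend on $t$, so it is constant. This is (1).

If $\kappa=\widehat\kappa=0$, both SMMSs are quasi-Einstein with the stated constants, by Lemma~\ref{le:scale}. Here $\alpha=\xi=0$, so $f=-m\log\varphi+f_N$ with $f_N=-m\log v_N$. Substituting \eqref{eq:E-fiber} and \eqref{eq:T-fiber} in \eqref{eq:WE} gives
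\begin{equation}\label{eq:QE-fiber}
(\rho^m_{f_N})^N=\rho^N-mv_N^{-1}\Hes^N_{v_N}=(m+n-2)c\,g^N.
\end{equation}
This is (2).
\end{proof}

\section{The complete case}\label{sec:complete}

We need the theorem of Obata and Tashiro \cite{Obata,Tashiro} only for positive solutions. It follows quickly from Lemma~\ref{le:obata}.

\begin{lemma}\label{le:rigidity}
Let $(M,g)$ be complete and let $w>0$ be a non-constant solution of \eqref{eq:obata}.
\begin{enumerate}
\item[(i)] If $w$ has a critical point $p$, then $M$ is the simply connected space of constant curvature $2\lambda$, and $w=A+B\,C_\lambda(t)$, where $t$ is the distance to $p$.
\item[(ii)] Otherwise $\lambda<0$ and $M=\mathbb R\times_\varphi N$, with $N$ complete and $\varphi=w'=Ae^{t\sqrt{-2\lambda}}$. In this case $c=0$ and $w=\frac a{2\lambda}+Be^{t\sqrt{-2\lambda}}$ with $B>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be a unit speed geodesic from $p$, and let $y=w\circ\gamma$. Then $y''=a-2\lambda y$, $y(0)=w(p)$ and $y'(0)=0$. So $y=A+B\,C_\lambda$ with $A,B$ independent of $\gamma$, and $B\neq0$ by Lemma~\ref{le:obata}(i). Since $\nabla_{\gamma'}X=y''\gamma'$ and $X_p=0$, we have $X=y'\gamma'$ along $\gamma$. By Lemma~\ref{le:obata}(ii),
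\[
\nabla_{\gamma'}\bigl((y')^2W\bigr)=y'\,(2\psi W+\nabla_XW)=0.
\]
The tensor $(y')^2W$ vanishes at $t=0$, hence along $\gamma$. The zeros of $y'$ are isolated and these geodesics cover $M$, so $W=0$.

Thus the universal cover of $M$ is the model space of curvature $2\lambda$. On it, $w$ lifts to $A+B\,C_\lambda(t)$, where $t$ is the distance to a point $\widetilde p$ over $p$. This function takes the value $w(p)$ only at $\widetilde p$, so the covering has one sheet.

(ii) Lemma~\ref{le:obata}(iii) gives the splitting. The function $\varphi=w'$ is a positive solution of $\varphi''=-2\lambda\varphi$ on $\mathbb R$, and $\int_{-\infty}^0\varphi\,dt\leq w(0)$ because $w>0$. There is no positive solution for $\lambda>0$, and for $\lambda=0$ the positive solutions are constant and so not integrable. Hence $\lambda<0$, and integrability leaves only $\varphi=Ae^{t\sqrt{-2\lambda}}$ with $A>0$. Then $c=0$, and $\varphi'=a-2\lambda w$ gives $w$.
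\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Suppose first that $E\not\equiv0$. Then $\kappa=\widehat\kappa=0$ by Lemma~\ref{le:key}. Since $g$ does not have constant curvature $2\lambda$, the function $u$ falls under Lemma~\ref{le:rigidity}(ii). The proof of Theorem~\ref{th:local}(2) now applies on all of $\mathbb R\times_\varphi N$, with $c=0$ in \eqref{eq:QE-fiber}. This is (2)(b).

Suppose now that $E=0$. By \eqref{eq:WE} and \eqref{eq:mu},
\begin{equation}\label{eq:einstein}
\Hes_v=(\kappa-2\lambda v)g,\qquad
\mu=\|\nabla v\|^2+2\lambda v^2-2\kappa v\quad\text{if }m\neq1.
\end{equation}
Apply Lemma~\ref{le:rigidity} to $w=v$ if $v$ is non-constant, and to $w=u$ otherwise. In the latter case $\kappa=2\lambda v$, and the formulas for $v$ below hold with $B=0$.

In case (i), $M$ is the model space and $v=A+B\,C_\lambda(t)$. Positivity of $v$ gives the range of $A,B$ in Example~\ref{ex:space-forms}, and \eqref{eq:einstein} at $t=0$ gives the listed values of $\kappa$ and $\mu$. This is (1).

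In case (ii), $N$ is Ricci-flat by \eqref{eq:E-fiber}, and $v=\frac\kappa{2\lambda}+Be^{t\sqrt{-2\lambda}}$ with $B\geq0$. Letting $t\to-\infty$, we get $\kappa\leq0$ from $v>0$, and $\mu=-\frac{\kappa^2}{2\lambda}$ from \eqref{eq:einstein} when $m\neq1$. This is (2)(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The weighted spheres are the only compact spaces in Theorem~\ref{th:complete}. On a weighted sphere, use $v$ itself as conformal factor. Then $\widehat f=0$, and \eqref{eq:laws} gives $\widehat\rho=2(n-1)\lambda(A^2-B^2)\widehat g$. Thus $\widehat g$ is a locally conformally flat Einstein metric of positive scalar curvature on $\mathbb S^n$, so it is round.
\end{proof}

\begin{remark}
When $E=0$ and $v$ is non-constant, it is $v$ rather than $u$ that decides between items (1) and (2)(a) of Theorem~\ref{th:complete}. On the hyperbolic space of curvature $-1$, let $r$ be the distance to a point and $b$ a Busemann function. Both $\cosh r$ and $e^b$ solve $\Hes_w=wg$, and either can serve as $v$ while the other serves as $u$. The choice $v=\cosh r$ belongs to (1), although $u$ has no critical point. The choice $v=e^b$ belongs to (2)(a), although $u$ has one. Splitting along $v$ covers these mixed cases without a separate argument.
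\end{remark}

\end{document}
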